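\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\spell}{\operatorname{sp}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\too}{\rightsquigarrow}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}

\title{A programmable Rips construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F06, 20F67}
\keywords{Small Cancellation, Hyperbolic Groups, Quasiconvexity, Injectivity Radius}

\begin{document}

\begin{abstract}
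We construct a compact $C'(\frac16)$ complex $X$ and a free subgroup $H$ of rank two in the hyperbolic group $\pi_1X$ such that $H$ is distorted, although the injectivity radius of the cover of $X$ corresponding to $H$ tends to infinity. This gives a negative answer to a question of Mitra.
\end{abstract}

\maketitle

\section{Introduction}

The construction of Rips~\cite{Rips} and its variants are a rich source of distorted subgroups of hyperbolic groups; see~\cite{DR} for a recent study. In the basic examples the subgroup is normal, or is the base of an ascending HNN extension. The distortion is then visible in the corresponding covering space, which contains essential loops of bounded length arbitrarily far from the basepoint.

Mitra asked whether this is always so~\cite[Question 1.9]{Bestvina}. Let $X$ be a finite $2$-complex with fundamental group $G$, and let $X_H$ be the cover corresponding to a finitely presented subgroup $H$. If the injectivity radius of $X_H$ at $x$ tends to infinity as $x\to\infty$, must $H$ be quasi-isometrically embedded in $G$? The case of interest is that of a hyperbolic group $G$. We show that the answer is no.

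\begin{theorem}[Theorem~\ref{thm:main}]
There are a compact $C'(\frac16)$ complex $X$ and a subgroup $H<G=\pi_1X$ such that
\begin{enumerate}
\item $G$ is torsion-free, hyperbolic and cocompactly cubulated, and $H$ is free of rank two,
\item $H$ is not quasiconvex in $G$,
\item every non-trivial element of $G$ fixes only finitely many points of $G/H$. Equivalently, the injectivity radius of $X_H$ tends to infinity.
\end{enumerate}
\end{theorem}

In particular, the intersection of any infinite family of distinct conjugates of $H$ is trivial.

Gitik--Mitra--Rips--Sageev~\cite{GMRS} proved that a quasiconvex subgroup $H$ of a hyperbolic group has \emph{finite height}. In the torsion-free case, this means that there is a uniform bound on the number of points of $G/H$ fixed by a non-trivial element. Swarup asked whether the converse holds for finitely presented subgroups~\cite[Question 1.8]{Bestvina}, and a positive answer to Mitra's question would have implied that it does. The converse is known for certain edge groups of splittings~\cite{Mitra}. For closed hyperbolic $3$-manifolds, both questions have positive answers by tameness~\cite{AgolTame,CG} and the covering theorem~\cite{Canary}.

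\begin{remark}
Our theorem shows that the uniform bound in Swarup's question cannot be weakened to finiteness. It does not answer Swarup's question itself, since our subgroup has infinite height (Remark~\ref{rmk:height}).
\end{remark}

We start from the classical idea of \emph{noise}, a version of which is used in Arenas' cubical Rips construction~\cite{Arenas}. There, arbitrary prescribed words are multiplied by long words taken from a malnormal family of free subgroups. The prescribed words determine what the group does, while the noise makes it hyperbolic and cubulated. We add classical small cancellation noise to the transitions of finite automata, using relators of the HNN form introduced by Wise~\cite{Wise98}. The result is a graph of free groups in which conjugation by a stable letter performs one step of a computation on a cyclic word. The cosets of $H$ fixed by an element correspond to accepting computations. We therefore need a machine that has arbitrarily long accepting computations, but only finitely many on each input.

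The machine repeatedly loads its current word, noise included, into memory. It then tests whether that word is trivial in a deep congruence quotient of a linear group. The difficulty is that an input may enter the machine in the middle of a test, and be buried under an arbitrary amount of noise before it is first loaded. Cubulation resolves this. We first build a group $U$ that can run every test of the relevant kind, and only afterwards choose a faithful representation $U\to\GL_k(\Z)$ to be tested. The accumulated noise then amounts to conjugation in $U$, which the test ignores. Finally, a clock forces long computations to contain long tests.

The passage from automata to $2$-complexes is familiar from~\cite{GM}, and the congruence test is based on the affine automata of Brunner--Sidki~\cite{BS}. Fixing a universal machine before giving it information about itself is reminiscent of the fixed-point tilings of Durand--Romashchenko--Shen~\cite{DRS}.

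\subsection{Structure of the paper}
Section~\ref{sec:back} contains background and the definition of a system of transducers. In Section~\ref{sec:noise} we add noise to such systems. In Section~\ref{sec:prog} we construct the instruction set, the congruence test and the group $U$. In Section~\ref{sec:main} we define $X$ and $H$ and prove that $H$ is distorted. In Section~\ref{sec:inj} we study the injectivity radius.

\section{Background}\label{sec:back}

We write $F(A)$ for the free group on $A$. A word is \emph{positive} if it involves no inverse letters, and \emph{monotone} if it or its inverse is positive.

Let $X$ be a compact complex and $H<G=\pi_1X$. The injectivity radius of $X_H$ \emph{tends to infinity} if, for each $L$, only finitely many vertices of $X_H$ lie on an essential edge loop of length at most $L$. There are finitely many essential edge loops of length at most $L$ in $X$. The closed lifts of such a loop correspond to the points of $G/H$ fixed by the element it represents. Hence the two formulations in part (3) of the main theorem are equivalent.

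The following combines classical small cancellation theory~\cite{LS} with theorems of Wise~\cite{Wise04}, Agol~\cite{Agol} and Haglund--Wise~\cite{HW}.

\begin{theorem}\label{thm:linear}
Let $X$ be a compact connected $C'(\frac16)$ complex in which no $2$-cell is attached along a proper power. Then $\pi_1X$ is torsion-free and hyperbolic, and acts properly and cocompactly on a CAT(0) cube complex. It is virtually special, and hence embeds in $\GL_k(\Z)$ for some $k$.
\end{theorem}

\subsection{Transducers}

\begin{definition}
A \emph{transducer} from a finite alphabet $A$ to a finite alphabet $B$ is a non-empty finite directed graph $\Theta$, whose vertices are called \emph{states}. Each edge $e$ has an \emph{input} $\mathrm{in}(e)\in A$ and an \emph{output} $\mathrm{out}(e)$, which is a possibly empty word in $B^{\pm1}$. We require that distinct edges with the same input have distinct initial states and distinct terminal states.
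\end{definition}

Traversing an edge backwards inverts its input and its output, so every edge path has an input word and an output word. The input map from $\Theta$ to the rose on $A$ is an immersion. Thus a path is determined by its input and one of its states, and a bi-infinite path with periodic input is periodic.

For $g\in F(A)$ and $g'\in F(B)$, write $g\too_\Theta g'$ if some closed path in $\Theta$ has input representing a conjugate of $g$ and output representing a conjugate of $g'$. This is a relation on conjugacy classes.

\begin{definition}
A \emph{system} consists of a finite connected directed \emph{control graph}, an alphabet $A_v$ for each control vertex $v$, and a transducer $\Theta_d$ from $A_u$ to $A_v$ for each control edge $d\colon u\to v$.

A \emph{run} is a directed path $d_1,\dots,d_n$ in the control graph, together with non-trivial cyclically reduced words $w_0,\dots,w_n$ such that $w_{i-1}\too_{\Theta_{d_i}}w_i$ for each $i$.
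\end{definition}

The \emph{complex of the system} is built from the roses $R_v$ on the alphabets $A_v$. For each $d\colon u\to v$, attach $\Theta_d\times[0,1]$ to $R_u$ by the input map and to $R_v$ by the output map. This adds a \emph{vertical} edge $t_x$ for each state $x$, and a $2$-cell
\[
t_x^{-1}\,\mathrm{in}(e)\,t_y=\mathrm{out}(e)
\]
for each edge $e\colon x\to y$. All the words in a run represent the same conjugacy class in the fundamental group of this complex.

\section{Noise}\label{sec:noise}

\begin{definition}\label{def:noisy}
A system is \emph{noisy} if each control vertex $v$ has a number $\ell_v\geq100$ with the following properties. The outputs of all edges of all transducers entering $v$ are positive words of length $\ell_v$, called the \emph{blocks} at $v$. No word of length at least $\ell_v/50$ occurs in two different places among the blocks at $v$. Here a place consists of a control edge, an edge of its transducer and a position in the block.
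\end{definition}

The next lemma says that blocks may carry any prescribed information.

\begin{lemma}\label{lem:blocks}
Let $A$ be an alphabet containing two \emph{noise letters} $\zero,\one$. Let $\mathcal E$ be a non-empty finite set. For each $e\in\mathcal E$ let $z_e$, the \emph{payload}, be a positive word of length at most $n$ in $A-\{\zero,\one\}$. Suppose that $\ell$ is a multiple of $100$ and
\[
\ell/100\geq 2\lceil\log_2(100|\mathcal E|)\rceil+n+5 .
\]
Then there are positive words $B_e$ of length $\ell$ such that:
\begin{enumerate}
\item $B_e$ is obtained by inserting $z_e$ in a word in $\zero,\one$, at a position independent of $e$, and $z_e$ lies in the middle half of $B_e$;
\item no word of length at least $\ell/50$ occurs in two different places among the $B_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\lceil\log_2(100|\mathcal E|)\rceil$. Give the pairs $(e,i)$ with $1\leq i\leq100$ distinct tags $\epsilon_1\cdots\epsilon_s\in\{\zero,\one\}^s$. The word $B_e$ consists of $100$ segments of length $\ell/100$. The $i$th segment begins with the header $\one\one\one\,\zero\epsilon_1\,\zero\epsilon_2\cdots\zero\epsilon_s$ formed from the tag of $(e,i)$. In the fiftieth segment the header is followed by $\zero z_e$. All the remaining letters are $\zero$.

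The word $\one\one\one$ occurs only at the start of a header. A subword of length $\ell/50$ contains a whole header, and this determines both $e$ and the position of the subword.
\end{proof}

Consider a reduced path in a transducer of a noisy system, with blocks of length $\ell$. Cancellation in its output occurs only between consecutive edges that are traversed in opposite directions. These edges are distinct, so
\begin{equation}\label{eq:survive}
\text{free reduction removes fewer than $\ell/50$ letters from each end of each block.}
\end{equation}
In particular the middle half of every block survives, and the lengths of the words in a run strictly increase.

It follows that the output maps are $\pi_1$-injective, as are the input maps. The complex of a noisy system is therefore a graph of spaces with vertex groups $F(A_v)$, and with one edge for each component of each $\Theta_d$. Its Bass--Serre tree $T$ inherits directions from the control graph.

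\begin{proposition}\label{prop:noisy}
Let $X$ be the complex of a noisy system.
\begin{enumerate}
\item $X$ satisfies the hypotheses of Theorem~\ref{thm:linear}.
\item Suppose that $1\neq g\in\pi_1X$ fixes a vertex of $T$. Then each vertex of the fixed subtree $\Fix(g)$ has at most one incoming edge and finitely many outgoing edges in $\Fix(g)$.
\item In this situation there is a vertex $x_0\in\Fix(g)$ from which every vertex of $\Fix(g)$ can be reached by a directed path. Each such path determines a run starting with the cyclic word that represents $g$ at $x_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The boundary of a $2$-cell is an immersed path of length $\ell+3$. It consists of a block and of a single input edge flanked by two vertical edges, so it is not a proper power. A piece meets the block in at most two subpaths. If one of them had length at least $\ell/50\geq2$, its other occurrence would also lie in a block at the same control vertex, contrary to Definition~\ref{def:noisy}. So pieces have length less than $\ell/25+3<(\ell+3)/6$.

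(2) Let $x\in\Fix(g)$, and let $L$ be the axis of $g$ in the corresponding copy of $\widetilde R_v$. A fixed incoming edge at $x$ is a copy of $\widetilde\Theta\times[0,1]$, and the output of the axis of $g$ in $\widetilde\Theta$ reduces to $L$. By~\eqref{eq:survive}, this decomposes $L$ into subpaths of blocks, each of length greater than $24\ell_v/25$. Given two such decompositions, a subpath from the first shares at least $\ell_v/50$ edges with a subpath from the second. By Definition~\ref{def:noisy}, the two blocks then belong to the same $2$-cell of $\widetilde X$. Hence the two incoming edges coincide.

A fixed outgoing edge at $x$ corresponds to a closed path, in one of the transducers leaving $v$, whose input is the cyclically reduced word for $g$ at $x$. There are finitely many such paths. The output of this path represents $g$ at the other end of the edge.

(3) By the last paragraph, directed paths in $\Fix(g)$ determine runs. Following incoming edges backwards decreases the length of the cyclic word, so we arrive at a vertex $x_0$ with no incoming edge in $\Fix(g)$. A geodesic in $\Fix(g)$ starting at $x_0$ is directed, since otherwise some vertex would have two incoming edges.
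\end{proof}

Applied to a transducer with one state and three edges, part (2) shows that three blocks in $\zero,\one$ freely generate a malnormal subgroup of $F(\zero,\one)$. We will use the existence of such a subgroup below.

\section{Programs}\label{sec:prog}

\subsection{Instructions}\label{sec:instr}

Let $E$ be the free group on the \emph{symbols} $a_i,a_i'$ with $i\in\Z$. We think of these as the cells of two tapes, and encode them over the finite alphabet
\[
\Sigma=\{a_0,a_1,x_1,x_2,y_1,y_2\}\cup\{a_0',a_1',x_1',x_2',y_1',y_2'\}.
\]

Choose malnormal subgroups of rank three in $F(x_1,x_2)$ and in $F(y_1,y_2)$. Let $S_+$ and $S_-$ be their based Stallings graphs~\cite{Stallings}, and choose maximal trees in them. Name the three remaining edges of $S_+$ by $a_1,x_1,x_2$, and those of $S_-$ by $a_0,y_1,y_2$. Let $\sigma_\pm(z)$ be the label of the reduced based loop in $S_\pm$ determined by the edge named $z$. Extend $\sigma_\pm$ to words by substitution, without cancellation. The \emph{spellings} of the symbols are the words
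\[
\spell(a_{1+i})=\sigma_+^i(a_1),\qquad \spell(a_{-i})=\sigma_-^i(a_0)\qquad(i\geq0),
\]
and their primed copies. They define a homomorphism $\spell\colon E\to F(\Sigma)$. Each of the letters $a_0,a_1,a_0',a_1'$ occurs in no spelling other than its own.

An \emph{instruction} is one of the following finitely many transducers from $\Sigma$ to $\Sigma$.

\begin{itemize}
\item \emph{Substitutions.} These have one state and a loop for each letter. They perform the identity (the \emph{idle} instruction), the exchange of all primed and unprimed letters, the transpositions $(a_0\,a_1)$ and $(a_0\,a_0')$, the maps $a_0\mapsto a_0a_1^{\pm1}$, and the map $a_0\mapsto1$. Letters that are not mentioned are fixed.

\item \emph{Shifts.} For the right shift, take $S_-$ with its labels as inputs. The edges of the maximal tree have empty output, and each other edge outputs its name. At the base state add a loop with input $a_0$ and output $a_1$, a loop with input $z$ and output $\sigma_+(z)$ for each $z\in\{a_1,x_1,x_2\}$, and a loop with input and output $z$ for each primed letter $z$. For every $i$, the word $\spell(a_i)$ is the input of a based closed path with output $\spell(a_{i+1})$. The left shift is defined symmetrically from $S_+$.

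\item \emph{Parity.} This has states $0$ and $1$. The two edges with input $a_0$ interchange the states and have empty output. Every other letter $z$ is the input of a loop at each state. The output is $z$ at state $0$, and is the image of $z$ under the exchange of primed and unprimed letters at state $1$.
\end{itemize}

A \emph{program} is a finite sequence $\Pi$ of non-idle instructions, and $\too_\Pi$ is the composite of the corresponding relations.

\begin{lemma}\label{lem:hom}
Let $Y$ be a finite set of symbols and $f\colon F(Y)\to E$ a homomorphism. There is a program $\Pi$ such that, if $g\in F(Y)$ and $\spell(g)\too_\Pi h$, then $h$ is conjugate to $\spell(f(g))$.
\end{lemma}

\begin{proof}
Each substitution or shift $I$ induces an endomorphism $f_I$ of $E$. We claim that $\spell(g)\too_I h$ implies that $h$ is conjugate to $\spell(f_I(g))$. This is clear for substitutions. The fundamental group of a shift is the free product of $\pi_1S_\pm$ and the free group on the remaining letters, so it is malnormal in $F(\Sigma)$. Hence all closed paths whose input is conjugate to $\spell(g)$ are freely homotopic. This proves the claim.

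It remains to write $f$ as the restriction of a composite of maps $f_I$. Conjugating the two transpositions by the shifts and the exchange, we obtain generators for the finitely supported permutations of the symbols. We therefore obtain the maps $a\mapsto a\bar a^{\pm1}$ and $a\mapsto1$ for any distinct symbols $a,\bar a$. Now use a permutation to replace each $y\in Y$ by a symbol $y^*$ that occurs in no word of $f(Y)$. Then apply $y^*\mapsto y^*f(y)$ for each $y$, and finally $y^*\mapsto1$ for each $y$.
\end{proof}

\begin{lemma}\label{lem:virtual}
Let $Y$ be a finite set of symbols. Let $K\lhd F(Y)$ have quotient an elementary abelian $2$-group, and let $f\colon K\to E$ be a homomorphism. There is a program $\Pi$ such that, if $g\in F(Y)$ and $\spell(g)\too_\Pi h$, then $g\in K$ and $h$ is conjugate to $\spell(f(zgz^{-1}))$ for some $z\in F(Y)$.
\end{lemma}

\begin{proof}
Suppose first that $K$ is the kernel of an epimorphism $\epsilon\colon F(Y)\to\{0,1\}=\Z/2$. By Lemma~\ref{lem:hom} we may assume that $Y\subset\{a_i:i\geq1\}$. Apply the homomorphism $y\mapsto ya_0^{\epsilon(y)}$, followed by the parity instruction. There is a closed path only if $\epsilon(g)=0$.

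Let $C$ be the double cover of the rose on $Y$ defined by $\epsilon$. Name the two lifts of $y$ by $y$ and $y'$, according as they start at $0$ or at $1$. Up to conjugacy, the output of the parity instruction spells the edge word of one of the two lifts of $g$ to $C$. The group $K=\pi_1(C,0)$ is a free factor of $F(Y\cup Y')$, so $f$ extends to $F(Y\cup Y')$. Apply Lemma~\ref{lem:hom} to this extension. The lift at $0$ gives $f(g)$, and the lift at $1$ gives a conjugate of $f(zgz^{-1})$ with $z\notin K$.

In general, join $F(Y)$ to $K$ by a chain of subgroups, each of index two in the previous one. Identify each of them with the free group on a finite set of symbols, and concatenate the resulting programs. Since $K$ is normal, if a conjugate of $g$ lies in $K$ then so does $g$.
\end{proof}

\subsection{A congruence test}

Let $\Gamma_k$ be the kernel of $\GL_k(\Z)\to\GL_k(\Z/2)$, and let $M$ be the additive group of integer $k\times k$ matrices. The finitely generated group $\Lambda=M\rtimes\Gamma_k$ acts on $M$ by $(B,g)\cdot V=gV+B$. There is a homomorphism
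\[
\iota\colon\Gamma_k\to\Lambda,\qquad\iota(g)=\big(\tfrac12(g-1),\,g\big).
\]
Choose a finite set of symbols $Y$ and an epimorphism $\pi\colon F(Y)\to\Lambda$.

\begin{proposition}\label{prop:test}
There is a program $\Pi$, containing the parity instruction, with the following property. Let $y\in F(Y)$ and $g\in\Gamma_k$ satisfy $\pi(y)=\iota(g)$. If $\spell(y)\too_{\Pi^n}h$ for some $h$, then $g\equiv1\pmod{2^{n+1}}$.
\end{proposition}

\begin{proof}
The subgroup $\Lambda_0=2M\rtimes\Gamma_k$ is normal in $\Lambda$, with quotient $M/2M$. Define a homomorphism $\phi\colon\Lambda_0\to\Lambda$ by $\phi(2B,g)=(B,g)$. The group $K=\pi^{-1}(\Lambda_0)$ is free, so $\phi\pi$ lifts to a homomorphism $f\colon K\to F(Y)$. Let $\Pi$ be the program given by Lemma~\ref{lem:virtual} for $f$.

If $\phi(\gamma)$ fixes $V$ modulo $2^{n-1}$, then $\gamma$ fixes $2V$ modulo $2^n$. The property of having a fixed point modulo $2^n$ is invariant under conjugation. By induction on $n$, if $\spell(y)\too_{\Pi^n}h$ then $\pi(y)$ fixes some $V$ modulo $2^n$. For $\pi(y)=\iota(g)$ this says that
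\[
(g-1)(1+2V)\equiv0\pmod{2^{n+1}},
\]
and $1+2V$ is invertible modulo $2^{n+1}$.
\end{proof}

\subsection{Steps}\label{sec:steps}

We now add noise and a clock to the instructions. Let $A$ be the alphabet consisting of
\begin{itemize}
\item the noise letters $\zero$ and $\one$,
\item a \emph{data letter} $[z]$ for each $z\in\Sigma^{\pm1}$,
\item a \emph{clock letter} $\#_{mqc}$ for each $(m,q,c)\in\{0,1\}^3$.
\end{itemize}
Every letter $a\in A$ has three \emph{flags} $m(a),q(a),c(a)$. These are the subscripts if $a$ is a clock letter, and are zero otherwise. An inverse letter has the same flags as the letter itself. A letter is \emph{marked} if $m(a)=1$.

For a word $o$ in $\Sigma^{\pm1}$, let $[o]$ be the corresponding positive word in the data letters. Let $\mu\colon F(A)\to F(\Sigma)$ send $[z]$ to $z$ and all other letters to $1$.

Let $\lambda$ be a large multiple of $100$ and put $b=\lambda^3$. To each instruction $I$ we associate a transducer $\widehat I$ from $A$ to $A$, called a \emph{step}. Its states are the pairs $(x,r)$, where $x$ is a state of $I$ and $r\in\Z/b$ is the \emph{counter}. Whenever $I$ has a path of length at most one from $x$ to $y$ with input $\mu(a)$ and output $o$, the step $\widehat I$ has an edge
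\[
(x,r)\longrightarrow(y,\,r+c(a))\quad\text{with input $a$ and payload }\ \#_{m(a)\,q(a)\,c'}\,[o].
\]
Here $c'=1$ if $c(a)=1$ and $r=0$, and $c'=0$ otherwise.

The steps have $O(\lambda^3)$ edges altogether, and the lengths of the payloads are bounded independently of $\lambda$. We may therefore fix $\lambda$ so that Lemma~\ref{lem:blocks} applies to all these edges at once, with $\ell=\lambda$. The resulting blocks are the outputs of the steps. Projecting closed paths from $\widehat I$ to $I$ shows that
\begin{equation}\label{eq:data}
w\too_{\widehat I}w'\quad\Longrightarrow\quad\mu(w)\too_I\mu(w').
\end{equation}

Consider the system with a single control vertex, alphabet $A$, and one loop for each step. It is noisy. Let $U$ be the fundamental group of its complex, so that $F(A)<U$. By Proposition~\ref{prop:noisy} and Theorem~\ref{thm:linear}, we can fix a faithful representation
\[
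\rho\colon U\longrightarrow\GL_k(\Z).
\]
The essential property of $\rho$ is that
\begin{equation}\label{eq:conj}
w\too_{\widehat I}w'\quad\Longrightarrow\quad\text{$\rho(w)$ and $\rho(w')$ are conjugate in $\GL_k(\Z)$.}
\end{equation}

\section{Main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
There are a compact $C'(\frac16)$ complex $X$ and a subgroup $H<G=\pi_1X$ such that
\begin{enumerate}
\item $G$ is torsion-free, hyperbolic and cocompactly cubulated, and $H$ is free of rank two,
\item $H$ is not quasiconvex in $G$,
\item every non-trivial element of $G$ fixes only finitely many points of $G/H$. Equivalently, the injectivity radius of $X_H$ tends to infinity.
\end{enumerate}
\end{theorem}

In this section we construct $X$ and $H$ and prove (1) and (2). Part (3) is proved in Section~\ref{sec:inj}.

\subsection{The construction}

Take $Y$, $\pi$ and $\Pi=(I_1,\dots,I_P)$ as in Proposition~\ref{prop:test}, where $k$ is the dimension of $\rho$. We need two further kinds of transducer. Both have edges only for the letters $a$ with $q(a)=c(a)$.

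A \emph{load} is a transducer from $A$ to $A$ whose states are the elements of $\GL_k(\Z/2)$. Choose a lift $\tilde x\in\GL_k(\Z)$ of each state $x$. For each $x$ and each letter $a$ with $q(a)=c(a)$, there is an edge with input $a$ from $x$ to the reduction $x'$ of $\tilde x\rho(a)$. Its payload is
\[
\#_{1\,m(a)\,1}\,[\spell(y_{x,a})],\qquad\text{where } y_{x,a}\in F(Y)\text{ and }\pi(y_{x,a})=\iota\big(\tilde x\,\rho(a)\,\widetilde{x'}^{\,-1}\big).
\]
We take $P$ copies of this transducer. Apply Lemma~\ref{lem:blocks} to all their edges at once, with $\ell=\lambda^j$ for a sufficiently large $j\geq1$, to obtain their outputs. Multiplying along a closed path, we see that if $w\too w'$ by a load, then
\begin{equation}\label{eq:load}
\mu(w')\text{ is conjugate to }\spell(y),\text{ where $\pi(y)=\iota(g)$ and $g\in\Gamma_k$ is conjugate to $\rho(w)$.}
\end{equation}

The \emph{stop} is a transducer from $A$ to $\{\zero,\one\}$. It has one state, and a loop for each letter $a$ with $q(a)=c(a)$. Its outputs are given by Lemma~\ref{lem:blocks} with empty payloads.

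Our control graph has vertices $v_0,\dots,v_j$, $v_\infty$, and $u_i$ for $i\in\Z/P$. The alphabet at $v_\infty$ is $\{\zero,\one\}$, and every other alphabet is a copy of $A$. The edges are as follows:
\begin{itemize}
\item the edges of the path $v_0\to v_1\to\dots\to v_j\to u_0$ carry the idle step;
\item for $1\leq i\leq P$, an edge $u_{i-1}\to u_i$ carries the step $\widehat I_i$;
\item for each $i$, an edge $u_i\to v_0$ carries one of the $P$ loads;
\item an edge $v_j\to v_\infty$ carries the stop.
\end{itemize}
Only $v_0$ and $u_0$ can have more than one incoming edge. The blocks at $v_0$ were chosen together, and the two steps entering $u_0$ are different. Hence the system is noisy.

Let $X$ be its complex, $G=\pi_1X$, and $H=\pi_1R_{v_\infty}=F(\zero,\one)$. Proposition~\ref{prop:noisy} and Theorem~\ref{thm:linear} give Theorem~\ref{thm:main}(1).

A \emph{phase} of a run consists of a load and all the steps that follow it, up to but not including the next load or stop. Its \emph{length} is the number of these steps. A phase followed by the stop has length $j$. A phase followed by a load can have any length $\tau\geq j+1$. It performs $j+1$ idle steps, and then the first $\tau-j-1$ steps of $\Pi\Pi\Pi\cdots$.

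\subsection{The clock}

It is convenient to replace each cyclic word $w$ by the bi-infinite periodic word $w^\infty$, viewed as a labelled line. Assign integers to the vertices of the line so that they increase by one along positive letters and decrease by one along inverse letters. The \emph{height} of a letter is the smaller of the integers at its endpoints.

Each block of a load or a step contains exactly one clock letter, and this letter survives reduction by~\eqref{eq:survive}. We call it the \emph{heir} of the input letter. We use the same term for the heir of an heir, and so on. Heirs appear in the same order, and with the same signs, as the letters from which they descend.

\begin{lemma}\label{lem:clock}
Suppose that a load followed by $\tau$ steps turns the bi-infinite reduced word $W$ into $W'$.
\begin{enumerate}
\item The marked letters of $W'$ are exactly the heirs of the letters of $W$.
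\item There is a class $h\in\Z/b^\tau$ such that the heir of a letter $\alpha$ of $W$ has $c=1$ exactly when $\alpha$ has height $h$ modulo $b^\tau$. Every letter of $W'$ satisfies $q=c$ if and only if the marked letters of $W$ are exactly those of height $h$ modulo $b^\tau$.
\item If two consecutive letters of $W$ have the same sign, then the heights of their heirs in $W'$ differ by $\lambda^{j+\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The load gives the heir of $\alpha$ the flags $(1,m(\alpha),1)$, and gives all other letters the flags $(0,0,0)$. A step passes $m$ and $q$ from a letter to its heir, and never creates a non-zero flag. This proves (1). It also shows that the second assertion of (2) follows from the first.

We prove the first assertion by induction on $\tau$. It is trivial for $\tau=0$. Suppose that it holds for $\tau$, with a class represented by $h\in\Z$, and consider one more step. The counter changes by $\pm1$ at each letter with $c=1$, according to the sign of that letter. Let $\alpha$ and $\alpha'$ have heights $h+ib^\tau$ and $h+i'b^\tau$. In $W$, the path from the lower endpoint of $\alpha$ to the lower endpoint of $\alpha'$ crosses $i'-i$ letters of height $h$ modulo $b^\tau$, counted with sign. So the values of the counter at the lower endpoints of their heirs differ by $i'-i$. The flag $c$ is therefore passed on for precisely one class of $i$ modulo $b$, as required.

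For (3), the clock letter has the same position in all blocks of a load, and in all blocks of a step. After the load, the two heirs are at distance $\lambda^j$ in a monotone subword. By~\eqref{eq:survive}, each step keeps the subword between them monotone and multiplies their distance by $\lambda$.
\end{proof}

\subsection{Distortion}

Let $W$ be a bi-infinite periodic positive word in $A$. Its \emph{data string} is obtained by replacing each $[z]$ by $z$ and deleting all other letters, without performing any cancellation. Call $W$ \emph{well formed} if its data string is a possibly empty concatenation of spellings of symbols and their inverses.

\begin{lemma}\label{lem:wellformed}
A well formed word is the input of a bi-infinite path in every step, and the output of this path is well formed. The counter may be prescribed at one point of the path. In the parity step, so may the state of the parity instruction.
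\end{lemma}

\begin{proof}
A substitution or a shift reads the spelling of any symbol along a closed path at its base state. The parity instruction reads it from either state. In each case, by the definitions in Section~\ref{sec:instr}, the output is a concatenation of spellings and their inverses. Letters other than data letters can be read at every state of a step, and the counter imposes no restriction. The path is periodic because its input is, so its output is periodic too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Put $\tau_0=j$ and $\tau_{i+1}=3\tau_i-j$. Then $\tau_i\geq j+1$ for $i\geq1$, and
\[
\lambda^{j+\tau_{i+1}}=b^{\tau_i}.
\]
Call a bi-infinite periodic positive word \emph{$i$-ready} if all its letters satisfy $q=c$, and its marked letters are exactly those in one class of heights modulo $b^{\tau_i}$.

An $i$-ready word $W$ is the input of a bi-infinite path in a load, and the output is well formed. By Lemma~\ref{lem:wellformed}, we can continue with a phase of length $\tau_i$. Fix a marked letter of $W$, and in each step choose the counter to be $0$ at its heir. By Lemma~\ref{lem:clock}(2), all letters of the resulting word satisfy $q=c$. If $i\geq1$, this word is $(i-1)$-ready by parts (1) and (3) of that lemma. If $i=0$, it can be read by the stop.

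Given $n$, start at $u_0$ with the $n$-ready word $w^\infty$, where $w$ is $\#_{100}$ followed by $b^{\tau_n}-1$ copies of $\zero$. Perform phases of lengths $\tau_n,\dots,\tau_0$, and then the stop. All the paths involved are periodic. After replacing $w$ by a power, they all close up and give a run from $w$ to a word $h\in H$. There is no cancellation, so $h$ is positive and $|h|\geq\lambda^n|w|$.

The stable length of $h$ in $H$ is $|h|$. Since $h$ is conjugate to $w$ in $G$, its stable length in $G$ is at most $C|w|$, where $C$ does not depend on $n$. The ratio of these stable lengths is unbounded. Hence $H$ is not quasi-isometrically embedded in $G$, and so it is not quasiconvex.
\end{proof}

\begin{remark}\label{rmk:height}
The number $N$ of parity steps in the run above tends to infinity with $n$, and each of them allows two choices of state. A common power of $w$ closes up all the resulting paths, so it fixes at least $2^N$ points of $G/H$. Thus $H$ has infinite height.
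\end{remark}

\section{Injectivity radius}\label{sec:inj}

Call a run \emph{accepting} if it ends at $v_\infty$.

\begin{proposition}\label{prop:bounded}
Fix a control vertex and a non-trivial cyclically reduced word $w$ in its alphabet. The accepting runs that start with $w$ at this vertex have bounded length.
\end{proposition}

\begin{proof}
There are only finitely many possibilities for the second word of the run. Replacing $w$ by each of these in turn, we may assume by~\eqref{eq:survive} that every word in the run has two consecutive letters of the same sign.

An accepting run without loads has length at most $j+1$. Any other accepting run consists of $r\geq0$ steps, then phases of lengths $\tau_1,\dots,\tau_s$ with $s\geq1$, and then the stop. Let $w_i$ be the input of the $i$th load. Each phase is followed by a load or by the stop, so it ends with a word all of whose letters satisfy $q=c$. By Lemma~\ref{lem:clock}(2), for $1\leq i\leq s$,
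\begin{equation}\label{eq:marks}
\text{the marked letters of $w_i^\infty$ are exactly those in one class of heights modulo $b^{\tau_i}$.}
\end{equation}
We bound $\tau_1$, $r$, and the remaining phases in turn.

\smallskip\noindent\textbf{Bounding the first phase:}
Since $\rho$ is faithful, there is an $n_0$, depending only on $w$, such that $\rho(w)\not\equiv1\pmod{2^{n_0+1}}$. The word $w_1$ is obtained from $w$ by steps alone. By~\eqref{eq:conj}, the matrix $\rho(w_1)$ is conjugate to $\rho(w)$ in $\GL_k(\Z)$, however large $r$ may be.

By~\eqref{eq:load}, the image under $\mu$ of the output of the first load is conjugate to $\spell(y)$, where $\pi(y)=\iota(g)$ and $g$ is conjugate to $\rho(w)$. Suppose that $\tau_1\geq j+1+n_0P$. Then~\eqref{eq:data} gives $\spell(y)\too_{\Pi^{n_0}}h$ for some $h$. Proposition~\ref{prop:test} now gives $g\equiv1\pmod{2^{n_0+1}}$, a contradiction. Hence
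\[
\tau_1<j+1+n_0P .
\]

\smallskip\noindent\textbf{Bounding the initial steps:}
A step does not change the number of marked letters in a cyclic word. So $w_1$ has at most $|w|$ marked letters.

On the other hand, by~\eqref{eq:survive}, a step turns a monotone subword of length $l\geq1$ into a monotone subword of length at least $l\lambda-\lambda/25\geq2l$. So the cyclic word $w_1$ has a monotone subword of length $2^r$. By~\eqref{eq:marks}, this subword contains at least $\lfloor2^r/b^{\tau_1}\rfloor$ marked letters. Hence
\[
2^r<(|w|+1)\,b^{\tau_1}.
\]

\smallskip\noindent\textbf{Bounding the later phases:}
Let $1\leq i<s$. The $i$th phase is followed by a load, so $\tau_i>j$. The word $w_i$ has two consecutive letters of the same sign. By Lemma~\ref{lem:clock}(1) and (3), the word $w_{i+1}^\infty$ has two marked letters whose heights differ by $\lambda^{j+\tau_i}$. By~\eqref{eq:marks}, this number is divisible by $b^{\tau_{i+1}}=\lambda^{3\tau_{i+1}}$. Hence
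\[
3\tau_{i+1}\leq j+\tau_i<2\tau_i .
\]
The lengths of the phases therefore strictly decrease, and $s\leq\tau_1$.

\smallskip
The run has length at most $r+\tau_1(\tau_1+1)+1$, and we have bounded both $r$ and $\tau_1$ in terms of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Identify $G/H$ with the set of vertices of the Bass--Serre tree $T$ lying over $v_\infty$. Suppose that $g\neq1$ fixes one of them, and let $x_0\in\Fix(g)$ be the vertex given by Proposition~\ref{prop:noisy}(3). Every point of $G/H$ fixed by $g$ is the endpoint of a directed path in $\Fix(g)$ starting at $x_0$. These paths determine accepting runs with a common initial word, so they have bounded length by Proposition~\ref{prop:bounded}. The tree $\Fix(g)$ is locally finite by Proposition~\ref{prop:noisy}(2). Hence there are only finitely many such paths, and $g$ fixes only finitely many points of $G/H$.
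\end{proof}

\end{document}
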